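\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ddb}{\partial\bar\partial}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}[Lem]{Assumption}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\DR}{DR}

\begin{document}
\title{Elliptic threefolds \& the $\partial\bar\partial$-lemma}
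\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which compact complex threefolds of algebraic dimension two satisfy the $\ddb$-lemma. The answer is a topological condition on the algebraic reduction.

As an application we construct infinitely many homotopy types of simply connected elliptic Calabi-Yau threefolds that satisfy the $\ddb$-lemma and have the same Hodge numbers.
\end{abstract}
\subjclass{32J17 (Primary); 14C30, 14D06, 32Q25, 32S35 (Secondary)}
\keywords{Elliptic fibrations, $\ddb$-lemma, non-K\"ahler threefolds}
\maketitle

\section{Introduction}\label{Intro}
A compact complex manifold satisfies the $\ddb$-lemma if every $d$-exact form of pure type on it is $\ddb$-exact. This condition gives the cohomology a Hodge decomposition. It holds for every manifold bimeromorphic to a K\"ahler manifold (see \cite{DGMS}).

A surface satisfies the $\ddb$-lemma if and only if its first Betti number is even, and then it is K\"ahler (see \cite[Chapter IV]{BHPV}). For threefolds no characterization is known. Examples far from the K\"ahler ones have been found among twistor spaces (\cite{ES}, \cite{CK}), solvmanifolds (\cite{AK}), Clemens manifolds (\cite{Fr}, \cite{Li}) and resolutions of finite quotients (\cite{ASTT}, \cite{Res}); see also \cite{LR}. The proofs depend on the particular construction.

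It is natural to divide the problem according to the algebraic dimension $a(X)$. If $a(X)=3$ then $X$ is Moishezon and the $\ddb$-lemma holds. If $a(X)=2$ then $X$ is bimeromorphic to a threefold $X'$ with an elliptic fibration $f:X'\ra B$ over a smooth projective surface. One can arrange that $f$ is projective locally on $B$ (Lemma~\ref{model}), and we then call $f$ a \emph{locally projective model} of $X$. Nakayama (\cite{Na}) proved that $X$ is bimeromorphic to a K\"ahler manifold if and only if $f^*$ is injective on $H^4(B,\Q)$. We solve the corresponding problem for the $\ddb$-lemma.

\begin{Thm}\label{mthm} Let $X$ be a compact complex threefold with $a(X)=2$, and let $f:X'\ra B$ be a locally projective model of $X$. Then $X$ satisfies the $\ddb$-lemma if and only if
\[ f^*:H^k(B,\Q)\ra H^k(X',\Q) \]
is injective for $k=2$ and $k=3$.
\end{Thm}

Nothing is assumed about the singular fibers: they may be multiple, reducible or two-dimensional. Neither of the two conditions can be omitted. They are often automatic:

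\begin{Thm}\label{regthm} Let $X$ be a compact complex threefold with $a(X)=2$. Then $X$ satisfies the $\ddb$-lemma in each of the following cases:
\begin{enumerate}
\item $b_1(X)=0$ and the elliptic fibration has non-trivial monodromy, for instance because its $j$-invariant is not constant.
\item $H^1(X,\cO_X)=0$ and $H^0(X,\Omega^2_X)=0$.
\end{enumerate}
\end{Thm}

Projective elliptic Calabi-Yau threefolds form a bounded family (\cite{Gr}, \cite{FHS}), so they have finitely many topological types. Known infinite series of non-K\"ahler Calabi-Yau threefolds, such as those in \cite{Fr} and \cite{HS}, have algebraic dimension $0$ or $1$. Theorem~\ref{mthm} shows that in the boundedness theorem one cannot replace projectivity by the $\ddb$-lemma, even after fixing the Jacobian fibration.

\begin{Thm}\label{cythm} There exist a smooth projective Weierstrass fibration $Y\ra\Ps^2$ and compact complex threefolds $X_n\ra \Ps^2$, $n\geq 1$, isomorphic to $Y$ locally over $\Ps^2$, such that:
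\begin{enumerate}
\item $X_n$ is simply connected, has trivial canonical bundle and satisfies the $\ddb$-lemma.
\item $h^{1,1}(X_n)=1$ and $h^{2,1}(X_n)=271$.
\item $a(X_n)=2$ and $X_n$ is not bimeromorphic to a K\"ahler manifold.
\item $H^3(X_n,\Z)$ contains an element of order $n$.
\end{enumerate}
In particular, the $X_n$ have infinitely many homotopy types.
\end{Thm}

The idea of the proof of Theorem~\ref{mthm} is as follows. Saito's theory of Hodge modules (\cite{Sa}) can be applied locally on $B$, and it puts pure Hodge structures on the terms of the perverse Leray spectral sequence of $f$. Without a K\"ahler class this sequence need not degenerate. Under our conditions, however, the only obstruction is one rational class $c$ of type $(2,1)+(1,2)$. The differentials replace the middle term by $c^\perp/c$, and the Hodge-Riemann relations show that this is again a pure Hodge structure.

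The method needs local projectivity. We do not solve the problem for threefolds of algebraic dimension $0$ or $1$.

Section~\ref{Prel} recalls the results that we quote and constructs locally projective models. In Section~\ref{Rees} we translate the $\ddb$-lemma into a statement about sheaves on $\Ps^1$. Section~\ref{Leray} describes the spectral sequence, and Section~\ref{Crit} contains the proof of Theorem~\ref{mthm}. In Section~\ref{Reg} we deduce Theorem~\ref{regthm} and show by examples that the hypotheses are needed. Section~\ref{Twist} deals with twists of Weierstrass fibrations, which we use in Section~\ref{CY} to prove Theorem~\ref{cythm}.

\section{Preliminaries and conventions}\label{Prel}
\begin{Ass} A threefold is a connected compact complex manifold of dimension three. The letter $B$ always denotes a smooth connected projective surface. All sheaves are taken in the classical topology.
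\end{Ass}

\begin{Def} A \emph{fibration} is a surjective holomorphic map $f:X\ra B$ with connected fibers, where $X$ is a threefold. It is \emph{locally projective} if every point of $B$ has a neighborhood $U$ such that $f^{-1}(U)$ carries a relatively ample line bundle.
\end{Def}

Let $F^pH^k(X,\C)$ be the image of $H^k(X,\Omega_X^{\geq p})$ in $H^k(X,\C)$.

\begin{Thm}[{\cite[(5.17), (5.21)]{DGMS}}]\label{DGMS} A compact complex manifold $X$ satisfies the $\ddb$-lemma if and only if its Fr\"olicher spectral sequence degenerates at $E_1$ and $F$ defines a pure Hodge structure of weight $k$ on $H^k(X,\R)$ for every $k$.
\end{Thm}

\begin{Thm}[{\cite{YY}}]\label{bim} If two threefolds are bimeromorphic and one of them satisfies the $\ddb$-lemma, then so does the other.
\end{Thm}

A Hodge module consists of a filtered $\mathcal{D}$-module and a perverse sheaf of $\Q$-vector spaces. We use the following facts from \cite{Sa}. Being a Hodge module and being a polarization are local conditions. The perverse sheaf of a Hodge module is a direct sum of intersection complexes, one for each support, and this is a decomposition of Hodge modules. On a manifold $X$ of dimension $n$ the complex $\Q_X[n]$ underlies a polarized Hodge module of weight $n$, whose filtered de Rham complex is $\Omega_X^\bullet[n]$ with the filtration by the $\Omega^{\geq p}_X$. A polarized Hodge module on a point is a polarized Hodge structure.

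\begin{Thm}[{Saito (\cite[Th\'eor\`eme 5.3.1]{Sa})}]\label{Saito} Let $g$ be a projective morphism of complex manifolds and $\ell$ the class of a relatively ample line bundle. Let $M$ be a polarized Hodge module of weight $w$ on the source. Then:
\begin{enumerate}
\item The filtered direct image $g_+M$ is strict, and $\cH^bg_+M$ is a Hodge module of weight $w+b$.
\item $\ell^b:\cH^{-b}g_+M\ra \cH^bg_+M(b)$ is an isomorphism for $b\geq 0$.
\item The induced pairing $\langle\,\cdot\,,\ell^b\,\cdot\,\rangle$ is, up to a fixed sign, a polarization of the kernel of $\ell^{b+1}$ on $\cH^{-b}g_+M$.
\end{enumerate}
In particular, each $\cH^bg_+M$ is polarizable, and the direct image of the perverse sheaf is the direct sum of its shifted perverse cohomology sheaves.
\end{Thm}

The following lemma is well known (cf. \cite{Na}).

\begin{Lem}\label{model} Let $X$ be a threefold with $a(X)=2$. Then there is a locally projective fibration $f:X'\ra B$, with $X'$ bimeromorphic to $X$, whose general fiber is an elliptic curve.
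\end{Lem}

\begin{proof} A holomorphic model $X_1\ra B_1$ of the algebraic reduction is a fibration with elliptic general fiber (\cite[Theorem 12.4]{Ue}). By Hironaka's flattening theorem (\cite{Hi}) there is a modification $B\ra B_1$, with $B$ smooth, such that all fibers of the strict transform $g:X_2\ra B$ are curves. The surface $B$ is again projective.

Fix $y\in B$. Since $R^2g_*\cO=0$, the exponential sequence shows that $(R^1g_*\cO^*)_y\ra H^2(g^{-1}(y),\Z)$ is surjective. So there is a line bundle near $g^{-1}(y)$ with positive degree on each component of this fiber. It is ample on the fiber, and hence relatively ample over a neighborhood of $y$. Now let $X'\ra X_2$ be a resolution by finitely many blow-ups. The composition $X'\ra B$ is locally projective. Its fibers are connected because the general fiber is connected and $B$ is normal.
\end{proof}

\section{Rees sheaves}\label{Rees}
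We use the description of Hodge structures by bundles on $\Ps^1$ from \cite{Si}. We allow torsion, so that the differentials of the Fr\"olicher spectral sequence are recorded as well.

Let $N$ be a finitely generated graded $\C[z]$-module and put $N_1=N/(z-1)N$. The grading identifies $N[z^{-1}]$ with $N_1\otimes\C[z,z^{-1}]$. Hence $N\mapsto N_1$ is exact, and a graded map to a torsion free module is zero as soon as it is zero at $z=1$. The torsion free modules are exactly the modules
\[ \Rees(H,F)=\bigoplus_p F^pH\cdot z^{-p} \]
attached to finite dimensional filtered vector spaces.

Suppose that $N_1$ has a real structure. Consider the complex conjugate of $N$ as a module over $\C[w]$, where $w=1/z$. Over $\C^*$ both modules are identified with $N_1\otimes \C[z,z^{-1}]$, so they glue to a coherent sheaf $N^\natural$ on $\Ps^1$. The functor $N\mapsto N^\natural$ is exact, the morphisms being the graded maps that are real at $z=1$.

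\begin{Def} A coherent sheaf on $\Ps^1$ is \emph{$k$-pure} if it is isomorphic to $\cO(k)^{m}$ for some $m\geq 0$.
\end{Def}

\begin{Rem}\label{pure} We use three elementary facts about these sheaves.
\begin{enumerate}
\item Kernels and cokernels of maps between $k$-pure sheaves are $k$-pure, and so are extensions of $k$-pure sheaves.
\item A subsheaf $\cS$ of a $k$-pure sheaf satisfies $\deg\cS\leq k\rank \cS$. If equality holds then $\cS$ is $k$-pure.
\item A sheaf that is both $k$-pure and $(k+1)$-pure is zero.
\end{enumerate}
\end{Rem}

\begin{Lem}\label{reeslem} The sheaf $N^\natural$ is $k$-pure if and only if $N=\Rees(H,F)$ for a real Hodge structure $H$ of weight $k$.
\end{Lem}

\begin{proof} Both conditions imply that $N$ is torsion free, say $N=\Rees(H,F)$. Choose a basis of $H$ adapted to both $F$ and $\overline{F}$. A basis vector of level $p$ for $F$ and level $q$ for $\overline F$ gives a summand of $N^\natural$ that is generated by $z^{-p}$ at $0$ and by $z^{q}$ at $\infty$. This summand is $\cO(p+q)$. So $N^\natural$ is $k$-pure if and only if $p+q=k$ for all basis vectors.
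\end{proof}

For a compact complex manifold $X$ put
\[ \bH^k(X)=\bigoplus_p H^k(X,\Omega_X^{\geq p})\cdot z^{-p}, \]
where $z$ acts through the inclusions $\Omega^{\geq p+1}_X\subset\Omega^{\geq p}_X$. At $z=1$ this module gives $H^k(X,\C)$. Let $\xi^k(X)=\bH^k(X)^\natural$.

\begin{Cor}\label{reescor} The manifold $X$ satisfies the $\ddb$-lemma if and only if $\xi^k(X)$ is $k$-pure for all $k$.
\end{Cor}

\begin{proof} The Fr\"olicher spectral sequence degenerates at $E_1$ if and only if all $\bH^k(X)$ are torsion free. Now use Theorem~\ref{DGMS} and Lemma~\ref{reeslem}.
\end{proof}

\section{The Leray spectral sequence}\label{Leray}
In this section $f:X\ra B$ is a locally projective fibration. Let $P^b$ be the $b$-th perverse cohomology sheaf of $Rf_*\Q_X[3]$. The perverse Leray spectral sequence is
\[ E_2^{a,b}=H^a(B,P^b)\;\Longrightarrow\; H^{a+b+3}(X,\Q). \]
We call $a+b+3$ the \emph{degree} of $E_r^{a,b}$. Since $Rf_*\Q_X[3]$ is Verdier self-dual, there are perfect pairings $\langle\,,\,\rangle$ between $E_r^{a,b}$ and $E_r^{-a,-b}$, for which $d_r$ is self-adjoint up to sign. Fix an ample class $L$ on $B$. Cup product with $L$ maps $E_2^{a,b}$ to $E_2^{a+2,b}$ and commutes with $d_2$.

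\begin{Lem}\label{perv} The filtered direct image of the constant Hodge module is strict, and $P^b$ underlies a polarizable Hodge module $M^b$ of weight $b+3$. Moreover:
\begin{enumerate}
\item $P^b=0$ for $|b|>1$.
\item Each of $P^{-1}$ and $P^1$ is the direct sum of $\Q_B[2]$ and a skyscraper sheaf.
\item The duality pairing on $P^0$ is, up to sign, a polarization of $M^0$.
\item $R^1f_*\Q\cong\cH^{-2}(P^0)$.
\end{enumerate}
\end{Lem}

\begin{proof} Apply Theorem~\ref{Saito} over the members of an open covering of $B$. This gives strictness and shows that $M^b$ is a Hodge module of weight $b+3$. It also shows that locally $Rf_*\Q[3]\cong\bigoplus P^b[-b]$.

Consider a non-zero summand of $P^b$ whose support has dimension $s$. At a general point $y$ of this support it contributes to $H^{3+b-s}(f^{-1}(y),\Q)$. Hence $3+b-s\leq 2\dim f^{-1}(y)$. Since $X$ is irreducible, all but finitely many fibers are curves, and the remaining ones have dimension two. We find $b\leq 1$ if $s=2$ or $s=0$, and $b\leq 0$ if $s=1$. By duality the same bounds hold for $-b$. The summands of $P^{-1}$ and $P^1$ with support $B$ come from the local systems formed by $H^0$ and $H^2$ of the smooth fibers, which are constant of rank one. This proves (1) and (2).

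It follows that $M^{\pm1}$ is the sum of a constant Hodge module and of polarizable Hodge structures at points, so it is polarizable. Since $P^2=0$, all of $M^0$ is primitive for every locally defined class $\ell$. For $b=0$ the pairing in Theorem~\ref{Saito}(3) does not involve $\ell$: it is the duality pairing, which is globally defined. This proves (3).

By the local decomposition, the spectral sequence $\cH^i(P^b)\Rightarrow R^{i+b+3}f_*\Q$ degenerates. Its only term in degree one is $\cH^{-2}(P^0)$, by (1) and (2). This proves (4).
\end{proof}

\begin{Prop}\label{ss} The space $E_2^{a,b}$ carries a pure Hodge structure of weight $a+b+3$, with the following properties.
\begin{enumerate}
\item There is a spectral sequence of graded $\C[z]$-modules
\[ \cE_2^{a,b}=\Rees(E_2^{a,b}\otimes\C,F)\;\Longrightarrow\;\bH^{a+b+3}(X), \]
which at $z=1$ becomes $E_r^{a,b}\otimes\C$.
\item The pairing on $E_2^{0,0}$ is compatible with the Hodge structure. Up to sign it polarizes the kernel of $L:E_2^{0,0}\ra E_2^{2,0}$.
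\end{enumerate}
\end{Prop}

\begin{proof} Apply Theorem~\ref{Saito} to $M^b$ and the map from $B$ to a point. This gives the Hodge structures, and by Lemma~\ref{perv}(3) it gives (2). The strictness statement says that the $a$-th hypercohomology of the Rees complex of $\DR(M^b)$ is $\Rees(E_2^{a,b}\otimes\C,F)$.

The filtered de Rham functor commutes with proper direct images (\cite[\S2.3]{Sa}). So $\bH^*(X)$ is computed on $B$ by the Rees de Rham complex of the direct image of the constant Hodge module. This direct image is strict, so the cohomology sheaves of its Rees complex are the Rees modules of the $M^b$. Filtering it by canonical truncations gives the spectral sequence in (1). At $z=1$ we obtain the truncations of a complex of $\mathcal{D}$-modules with holonomic cohomology. Under the de Rham functor these become the perverse truncations.
\end{proof}

The term $E_2^{a,b}$ vanishes unless $|a|\leq 2$ and $|b|\leq 1$. Hence the only possible differentials are
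\[ \begin{array}{ll}
\alpha: E_2^{-2,0}\ra E_2^{0,-1}, \qquad & \beta: E_2^{-1,0}\ra E_2^{1,-1},\\[2pt]
\gamma: E_2^{-2,1}\ra E_2^{0,0}, & \varepsilon: E_3^{-2,1}\ra E_3^{1,-1},
\end{array}\]
and their adjoints
\[ \begin{array}{ll}
\alpha^t: E_2^{0,1}\ra E_2^{2,0}, \qquad & \beta^t: E_2^{-1,1}\ra E_2^{1,0},\\[2pt]
\gamma^t: E_2^{0,0}\ra E_2^{2,-1}, & \varepsilon^t: E_3^{-1,1}\ra E_3^{2,-1}.
\end{array}\]
We use the same letters for the differentials of $\cE_r$. By Lemma~\ref{perv}(2), the spaces $E_2^{-2,1}$ and $E_2^{2,-1}$ have dimension one. Their weights force them to be of type $(1,1)$ and $(2,2)$, respectively.

\begin{Lem}\label{inj} In the spectral sequence $E_r$ we have:
\begin{enumerate}
\item $\alpha=0$ if and only if $f^*$ is injective on $H^2(B,\Q)$.
\item $\beta=\varepsilon=0$ if and only if $f^*$ is injective on $H^3(B,\Q)$.
\end{enumerate}
\end{Lem}

\begin{proof} By Lemma~\ref{perv} we have $E_2^{-1,-1}=H^1(B,\Q)$ and $E_2^{-2,0}\cong H^0(B,R^1f_*\Q)$. So $\alpha=0$ if and only if $b_1(X)=b_1(B)+\dim H^0(B,R^1f_*\Q)$. The exact sequence
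\begin{equation}\label{five}
0\ra H^1(B,\Q)\ra H^1(X,\Q)\ra H^0(B,R^1f_*\Q)\ra H^2(B,\Q)\stackrel{f^*}{\longrightarrow}H^2(X,\Q)
\end{equation}
now gives (1). For (2), observe that $E_2^{1,-1}=H^3(B,\Q)$ and that the edge map from this space to $H^3(X,\Q)$ is $f^*$.
\end{proof}

\section{The criterion}\label{Crit}
We keep the notation of the previous section. Put $\cS_r^{a,b}=(\cE_r^{a,b})^\natural$. This is a spectral sequence of coherent sheaves on $\Ps^1$ converging to the $\xi^k(X)$. By Lemma~\ref{reeslem}, every term of degree $k$ on its second page is $k$-pure.

\begin{Prop}\label{suff} If $f^*$ is injective on $H^2(B,\Q)$ and $H^3(B,\Q)$, then $X$ satisfies the $\ddb$-lemma.
\end{Prop}

\begin{proof} By Lemma~\ref{inj} the maps $\alpha,\beta,\varepsilon$ and their adjoints vanish on $E_r$. Since $\cE_2$ is torsion free, $\alpha,\beta,\alpha^t,\beta^t$ vanish on $\cE_2$ as well. We claim that each $\cE_3^{a,b}$ is the Rees module of a real Hodge structure of weight $a+b+3$.

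Let $u$ be a generator of $E_2^{-2,1}$ and put $c=\gamma(u)$. If we identify $E_2^{2,-1}$ with $\Q$ by pairing with $u$, then $\gamma^t(x)=\pm\langle x,c\rangle$. If $c=0$ then $\cE_3=\cE_2$ and the claim holds. Suppose that $c\neq 0$.

The map $\gamma$ extends to the Rees modules, so it preserves $F$. Since $u\in F^1$, we get $c\in F^1$. The class $c$ is rational and $E_2^{0,0}$ has weight three. Therefore
\[ c=c'+\overline{c'}, \qquad \mbox{with } c'\neq 0 \mbox{ of type } (2,1). \]
Moreover
\[ Lc=\alpha^t(Lu)=0. \]
So $c'$ lies in the kernel of $L$, and Proposition~\ref{ss}(2) gives
\begin{equation}\label{HR} \langle c',c\rangle=\langle c',\overline{c'}\rangle\neq 0. \end{equation}

Let $\Pi\subset E_2^{0,0}\otimes \C$ be the span of $c'$ and $\overline{c'}$. By (\ref{HR}) we have a decomposition of real Hodge structures $E_2^{0,0}\otimes\C=\Pi\oplus\Pi^\perp$. The image of $\gamma$ lies in $\Pi$, and $\gamma^t$ vanishes on $\Pi^\perp$. Consider the filtered complex
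\[ 0\ra \C u\stackrel{\gamma}{\longrightarrow}\Pi\stackrel{\gamma^t}{\longrightarrow}E_2^{2,-1}\otimes\C\ra 0. \]
It is exact by (\ref{HR}). Its subcomplex $F^p$ is the whole complex for $p\leq 1$ and is zero for $p\geq 3$. For $p=2$ it is the map $\C c'\ra E_2^{2,-1}\otimes\C$, which is an isomorphism, again by (\ref{HR}). So the associated complex of Rees modules is exact. It follows that
\[ \cE_3^{-2,1}=\cE_3^{2,-1}=0, \qquad \cE_3^{0,0}=\Rees(\Pi^\perp,F), \]
and that all other terms are unchanged. This proves the claim.

In particular $\cE_3$ is torsion free, so $\varepsilon$ and $\varepsilon^t$ vanish on it, and $\cE_\infty=\cE_3$. Thus $\xi^k(X)$ is an iterated extension of $k$-pure sheaves. It is $k$-pure by Remark~\ref{pure}(1), and Corollary~\ref{reescor} applies.
\end{proof}

\begin{Prop}\label{nec} If $X$ satisfies the $\ddb$-lemma, then $f^*$ is injective on $H^2(B,\Q)$ and $H^3(B,\Q)$.
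\end{Prop}

\begin{proof} By Corollary~\ref{reescor} each $\xi^k(X)$ is $k$-pure. We begin with an observation. Suppose that all differentials ending in degree $k$ vanish. Then each $\cS_\infty^{a,b}$ of degree $k$ is a subsheaf of $\cS_2^{a,b}$, so $\deg\cS_\infty^{a,b}\leq k\rank\cS_\infty^{a,b}$. These sheaves are the graded pieces of $\xi^k(X)$, so equality holds for each of them. By Remark~\ref{pure}, both $\cS_\infty^{a,b}$ and $\cS_2^{a,b}/\cS_\infty^{a,b}$ are then $k$-pure.

No differential ends in degree one. By the observation the image of $\alpha$, which is isomorphic to $\cS_2^{-2,0}/\cS_\infty^{-2,0}$, is $1$-pure. This image is also the kernel of the edge map $\cS_2^{0,-1}\ra\xi^2(X)$, so it is $2$-pure. Hence $\alpha=0$.

Now the observation applies in degree two. Let $\mathcal{K}$ be the kernel of the edge map $\cS_2^{1,-1}\ra\xi^3(X)$. It is $3$-pure, and it is an extension of the image of $\varepsilon$ by the image of $\beta$. The image of $\beta$ is isomorphic to $\cS_2^{-1,0}/\cS_\infty^{-1,0}$, so it is $2$-pure. If $\gamma\neq 0$ then $\gamma$ is injective on the line bundle $\cS_2^{-2,1}$, and the source of $\varepsilon$ is zero. If $\gamma=0$ then the image of $\varepsilon$ is isomorphic to $\cS_2^{-2,1}/\cS_\infty^{-2,1}$, which is $2$-pure. In both cases $\mathcal{K}$ is $2$-pure as well as $3$-pure. Hence $\mathcal{K}=0$ and $\beta=\varepsilon=0$. Restrict to $z=1$ and use Lemma~\ref{inj}.
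\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm}] Propositions~\ref{suff} and~\ref{nec} give the statement for $X'$, and Theorem~\ref{bim} transfers it to $X$.
\end{proof}

\section{Regular threefolds and examples}\label{Reg}
\begin{proof}[Proof of Theorem~\ref{regthm}] The hypotheses are invariant under bimeromorphic maps, so we may assume that $f:X\ra B$ is a locally projective model. By Theorem~\ref{mthm} and (\ref{five}) it suffices to show that $b_3(B)=0$ and $H^0(B,R^1f_*\Q)=0$.

In case (1) we have $b_3(B)=b_1(B)\leq b_1(X)=0$. Only the summand of $P^0$ with support $B$ contributes to $\cH^{-2}(P^0)$. So by Lemma~\ref{perv}(4), $H^0(B,R^1f_*\Q)\cong E_2^{-2,0}$ is the space of monodromy invariants in $H^1$ of a smooth fiber. Its dimension is less than two by assumption. It is also even, since this space is a Hodge structure of weight one. Hence the space is zero.

In case (2) we have $H^0(B,\Omega^2_B)=0$, and therefore $H^2(B,\cO_B)=0$. The exact sequence
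\[ 0\ra H^1(B,\cO_B)\ra H^1(X,\cO_X)\ra H^0(B,R^1f_*\cO_X)\ra H^2(B,\cO_B) \]
shows that $b_3(B)=b_1(B)=0$ and $H^0(B,R^1f_*\cO_X)=0$. The exponential sequence embeds $R^1f_*\Z$ in $R^1f_*\cO_X$. Hence $H^0(B,R^1f_*\Q)=H^0(B,R^1f_*\Z)\otimes\Q=0$.
\end{proof}

\begin{Exa} The Calabi-Eckmann threefold $S^3\times S^3$ is an elliptic bundle over $\Ps^1\times\Ps^1$. Here $f^*$ is injective on $H^3$ but not on $H^2$.
\end{Exa}

\begin{Exa} Let $S\ra\Ps^1$ be a general rational elliptic surface with a section, and let $\tau$ be the translation by a section of infinite order. Let $X$ be the quotient of $S\times\C$ by $(s,t)\mapsto(\tau s,t+1)$ and $(s,t)\mapsto(s,t+i)$. It has a locally projective fibration over $B=\Ps^1\times \C/\Z[i]$. There are no monodromy invariants, so $f^*$ is injective on $H^2(B,\Q)$.

The class of a fiber of $S$ lies in the image of $\tau^*-1$ on $H^2(S,\Q)$. By the Wang sequence, $f^*$ kills the product of the class of a point of $\Ps^1$ with the class of $d(\mathrm{Re}\,t)$. So $f^*$ is not injective on $H^3(B,\Q)$, and $X$ does not satisfy the $\ddb$-lemma.
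\end{Exa}

\begin{Rem} Theorem~\ref{regthm}(2) is false in algebraic dimension one. The twistor space of a $K3$ surface has $h^{0,1}=h^{2,0}=0$, but $h^{0,2}=3$.
\end{Rem}

\section{Twisting}\label{Twist}
In this section $B=\Ps^2$, and $g:Y\ra B$ is the Weierstrass fibration
\[ y^2=x^3+ax+b, \qquad a\in H^0(\Ps^2,\cO(12)),\quad b\in H^0(\Ps^2,\cO(18)). \]
We assume that $Y$ is smooth. Then $Y$ is a projective Calabi-Yau threefold with $h^{1,1}=2$ and $h^{2,1}=272$ (see \cite{CFKM}). Let $\Omega$ be a nowhere vanishing holomorphic $3$-form on $Y$.

All fibers of $g$ are reduced and irreducible, so $R^2g_*\Z=\Z$. Put $V=R^1g_*\Z$. Because $g$ has a section, the ordinary Leray spectral sequence with integral coefficients degenerates. Hence
\begin{equation}\label{HV} H^0(B,V)\otimes\Q=H^1(B,V)\otimes\Q=0, \qquad H^2(B,V)=H^3(Y,\Z). \end{equation}

We recall the construction of analytic twists, which is due to Kodaira for surfaces; see \cite{Na} for higher dimensions. Let $\cJ$ be the sheaf of holomorphic sections of the smooth locus of $g$. It is the degree zero part of $R^1g_*\cO^*_Y$, so there is an exact sequence
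\[ 0\ra V\ra R^1g_*\cO_Y\ra\cJ\ra 0. \]
Denote the connecting map by $c:H^1(B,\cJ)\ra H^2(B,V)$. We have $H^2(B,R^1g_*\cO_Y)=H^3(Y,\cO_Y)$. So under (\ref{HV}) the image of $c$ is
\[ \Lambda(Y)=\Big\{v\in H^3(Y,\Z) \;\Big|\; \int_Y v\wedge\Omega=0\Big\}. \]
The sheaf $\cJ$ acts on $Y$ by translations. Regluing $Y$ along a cocycle that represents $\eta\in H^1(B,\cJ)$ gives a threefold $X$ and a fibration $f:X\ra B$, which is locally isomorphic to $g$. We call $X$ the \emph{twist} of $Y$ by $\eta$.

\begin{Lem}\label{twtop} Every twist $X$ of $Y$ is simply connected, has trivial canonical bundle and satisfies the $\ddb$-lemma.
\end{Lem}

\begin{proof} Locally $\Omega$ is the product of $dx/y$ and a $2$-form from $B$. So it is invariant under translations, and it glues to a nowhere vanishing $3$-form on $X$.

Outside the discriminant curve, $f$ is a torus bundle. The fundamental group of the complement of this curve is generated by meridians. Since $f$ has local sections near every point of $B$, each meridian lifts to a loop that is contractible in $X$. Hence $\pi_1(X)$ is generated by the loops in a smooth fiber. The fiber over a common zero of $a$ and $b$ is a cuspidal cubic, so it has a simply connected neighborhood. This neighborhood contains smooth fibers, and it follows that $\pi_1(X)=1$.

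Locally on $B$ a translation is isotopic to the identity through translations. So $R^1f_*\Z=V$ and $R^2f_*\Z=\Z$. By (\ref{five}) and (\ref{HV}), $f^*$ is injective on $H^2(B,\Q)$. Since $H^3(B,\Q)=0$, Proposition~\ref{suff} gives the $\ddb$-lemma.
\end{proof}

\begin{Lem}\label{twd} In the ordinary Leray spectral sequence of the twist by $\eta$, the differential $d_2:H^0(B,R^2f_*\Z)\ra H^2(B,V)$ sends $1$ to $\pm c(\eta)$.
\end{Lem}

\begin{proof} We have $R^2f_*\cO_X=R^2f_*\cO^*_X=0$. So the exponential sequence identifies $\tau_{\geq1}Rf_*\Z$ with the complex $R^1f_*\cO_X\ra R^1f_*\cO_X^*$, placed in degrees $1$ and $2$. Up to sign, $d_2$ is therefore the composition of the connecting maps of
\[ 0\ra\cJ\ra R^1f_*\cO_X^*\ra\Z\ra 0 \qquad\mbox{and}\qquad 0\ra V\ra R^1f_*\cO_X\ra\cJ\ra 0. \]
The first of these sends $1$ to the class of the $\cJ$-torsor of line bundles of degree one. By $\sigma\mapsto\cO(\sigma)$ this is the torsor of local sections of $f$, whose class is $\pm\eta$. The second connecting map is $c$.
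\end{proof}

\begin{Prop}\label{twprop} Let $v\in\Lambda(Y)$ have infinite order, let $n\geq 1$, and let $X$ be the twist by a class $\eta$ with $c(\eta)=nv$. Then $X$ has properties (2), (3) and (4) of Theorem~\ref{cythm}.
\end{Prop}

\begin{proof} By Lemma~\ref{twd} and (\ref{HV}) we have $H^2(X,\Q)=f^*H^2(B,\Q)$, so $b_2(X)=1$. The Euler number of $X$ equals that of $Y$, which is $-540$. Since $b_1(X)=0$, this gives $b_3(X)=544$. By Lemma~\ref{twtop} the Hodge decomposition holds and $h^{3,0}=1$. Hence $h^{1,1}=1$ and $h^{2,1}=271$.

Every class in $H^2(X,\Q)$ has degree zero on a fiber. By Poincar\'e duality $f^*$ vanishes on $H^4(B,\Q)$. If $X$ were bimeromorphic to a K\"ahler manifold, there would be a modification $\mu:\tilde X\ra X$ with $\tilde X$ K\"ahler. A general fiber of $f\circ\mu$ would be a curve in $\tilde X$ with rational homology class zero, which is impossible. In particular $X$ is not Moishezon, so $a(X)=2$.

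Finally, $B$ has no odd cohomology, so
\[ H^3(X,\Z)=\ker\big(d_2:H^2(B,V)\ra H^4(B,\Z)\big)\big/\,\Z\, nv. \]
The kernel contains $nv$, and $H^4(B,\Z)$ is torsion free, so the kernel contains $v$. The image of $v$ in the quotient has order $n$.
\end{proof}

\section{Calabi-Yau threefolds}\label{CY}
We still need a Weierstrass fibration for which $\Lambda(Y)$ is infinite. The argument is a variant of Green's proof of the density of the Noether-Lefschetz locus (see \cite[\S5.3]{Vo}).

\begin{Lem}\label{exist} There is a pair $(a,b)$ such that $Y$ is smooth and $\Lambda(Y)$ contains an element of infinite order.
\end{Lem}

\begin{proof} The pairs for which $Y$ is smooth form a non-empty open subset of $\C^{281}$. The Picard group of $Y$ is countable, and the fibration and its section are determined by their divisor classes, up to automorphisms of $\Ps^2$. So the pairs that give a fixed threefold form countably many orbits of $GL_3(\C)\times\C^*$. Hence the family is not locally trivial. We can therefore find a subfamily $Y_s$ over a disc whose Kodaira-Spencer class $\kappa$ at $s=0$ is non-zero.

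Identify the groups $H^3(Y_s,\Z)$ with each other, and choose the forms $\Omega_s$ holomorphically in $s$. For $v\in H^3(Y_0,\R)$ put
\[ \varphi_v(s)=\int_{Y_s}v\wedge\Omega_s. \]
The derivative of $[\Omega_s]$ at $s=0$ lies in $F^2$. Its $(2,1)$-component is the contraction of $\kappa$ with $\Omega_0$, which is non-zero because $\Omega_0$ identifies $T_{Y_0}$ with $\Omega^2_{Y_0}$. The intersection form is non-degenerate on $H^{2,1}\oplus H^{1,2}$. So this space contains a real class $v_0$ with $\varphi_{v_0}(0)=0$ and $\varphi_{v_0}'(0)\neq 0$.

Let $v$ be a non-zero rational class sufficiently close to $v_0$. By Rouch\'e's theorem $\varphi_v$ has a zero $s$ in the disc. An integral multiple of $v$ then gives the required element of $\Lambda(Y_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cythm}] Take $Y$ as in Lemma~\ref{exist}, and let $v\in\Lambda(Y)$ have infinite order. Choose $\eta\in H^1(B,\cJ)$ with $c(\eta)=v$, and let $X_n$ be the twist of $Y$ by $n\eta$. Property (1) is Lemma~\ref{twtop}, and the other properties follow from Proposition~\ref{twprop}. The torsion subgroup of each $H^3(X_n,\Z)$ is finite, so by (4) no homotopy type occurs for infinitely many $n$.
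\end{proof}

\end{document}
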